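\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
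\newcommand{\sR}{\mathcal{R}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathrm{K}}

\begin{document}
\setcounter{tocdepth}{1}

\title{Motivic Euler characteristics at the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth projective family has an Euler characteristic in the stable motivic cohomotopy ring of its base. Levine and Raksit computed the images of this class in algebraic and hermitian K-theory. For a base of characteristic $p$, we determine the class itself at the prime $p$: in the $p$-completed motivic sphere spectrum it is an integer. In particular, the quadratic Euler characteristic of a smooth projective variety over any field of characteristic two is an integer. The proof rests on a trace formula for a cyclic power operation built from the Artin--Schreier cover of the affine line.
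\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a noetherian separated $\F_p$-scheme $B$ of finite Krull dimension. Write $\SH(B)$ for the motivic stable homotopy category, $1_B$ for its unit, and
\[
\pi^{0,0}(B):=\End_{\SH(B)}(1_B).
\]
The suspension spectrum of a smooth projective $B$-scheme $X$ is dualizable, and the trace of its identity map is the \emph{Euler characteristic} $\chi(X/B)\in\pi^{0,0}(B)$.

Levine and Raksit \cite{LR} study this class through its images in cohomology theories. Their Gau{\ss}--Bonnet formula expresses the image in an $\mathrm{SL}$-oriented theory as the integral of an Euler class. In algebraic K-theory, and in Witt theory when $2$ is invertible, they evaluate the integral in terms of Hodge cohomology. For a perfect field $k$ of characteristic different from two this determines $\chi(X/k)$, because $\pi^{0,0}(k)$ is the Grothendieck--Witt ring $\GW(k)$. In general $\pi^{0,0}(B)$ is a much more complicated ring, built from the cohomology of $B$ with coefficients in the higher motivic stable stems. One would like to know the class $\chi(X/B)$ itself, since this would evaluate the Gau{\ss}--Bonnet integral in all theories at once.

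Our main result does this at the prime $p$.

\begin{theorem}\label{thm:IntroMain}
Suppose that $B$ is connected. Let $X$ be a smooth projective $B$-scheme, and let $n$ be the $\ell$-adic Euler characteristic of a geometric fiber, $\ell\ne p$.
\begin{enumerate}
\item The element $\chi(X/B)-n$ lies in a $p$-divisible subgroup of $\pi^{0,0}(B)$. Consequently $\chi(X/B)=n$ in the $p$-completed motivic sphere spectrum.
\item If $B$ is smooth over a field, then $\chi(X/B)-n$ is annihilated by an integer prime to $p$.
\end{enumerate}
\end{theorem}

The same holds for each object of the thick subcategory $\sP(B)\subset\SH(B)$ generated by the Tate twists of smooth projective $B$-schemes; see Theorems~\ref{thm:Main} and~\ref{thm:Local}. Part (2) follows from part (1) and a bound on torsion, for which we use the recent computation of the $p$-complete stable stems by Bachmann and Hopkins \cite{BHop}. Part (1) is independent of that work.

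The theorem is a statement about characteristic $p$ and about Euler characteristics. For every prime $\ell$ invertible in the ground field there are families for which $\chi(X/B)-n$ has a nonzero $\ell$-primary part. Moreover, a general element of $\pi^{0,0}(B)$ is not $p$-adically an integer (Example~\ref{ex:Sharp}).

The case of a field of characteristic two, which is excluded from the main formula of \cite{LR}, has the following answer. Note that $\GW(k)$ is much larger than $\Z$ when $k$ is imperfect.

\begin{corollary}\label{cor:IntroTwo}
Let $k$ be any field of characteristic two and let $X$ be a smooth projective $k$-scheme. Then $\chi(X/k)=n\cdot\langle1\rangle$ in $\GW(k)$, where $n$ is the $\ell$-adic Euler characteristic of $X_{\bar k}$. Hence $X\mapsto\chi(X/k)$ extends to a ring homomorphism $\K_0(\mathrm{Var}_k)\to\GW(k)$.
\end{corollary}

A second consequence concerns the Frobenius twist $X^{(p)}$ of $X$ over $B$. The Cartier isomorphism shows that $\chi(X/B)$ and $\chi(X^{(p)}/B)$ have the same image in $\K_0(B)$. We lift this identity to the sphere spectrum, with no prime inverted.

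\begin{corollary}\label{cor:IntroFrob}
Let $B$ be smooth over a field of characteristic $p$. If $X\to X'$ is a universal homeomorphism of smooth projective $B$-schemes, then $\chi(X/B)=\chi(X'/B)$ in $\pi^{0,0}(B)$. In particular $\chi(X^{(p)}/B)=\chi(X/B)$.
\end{corollary}

We now describe the proof of Theorem~\ref{thm:IntroMain}. Its model is the proof of Fermat's little theorem that counts the orbits of the cyclic group $C_p$ on the $p$-th power of a finite set. In characteristic $p$, the group $C_p$ acts freely on $\A^1$ by translation, with quotient again $\A^1$. The norm along this cover yields a functor $D:\SH(B)\to\SH(B)$ which sends a smooth projective scheme $X$ to $(X^p\times\A^1)/C_p$. This scheme is not proper, and the quotient $X^p/C_p$ has wild singularities. Nevertheless we prove the following.

\begin{theorem}\label{thm:IntroD}
If $E$ belongs to $\sP(B)$, then so does $D(E)$. For every endomorphism $f$ of $E$,
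\[
p\cdot\Tr(Df)=\Tr(f)^p+(p-1)\Tr(f^p)\quad\text{in }\pi^{0,0}(B).
\]
\end{theorem}

For $f=\id$ this says that every Euler characteristic $x$ satisfies $x^p-x=py$, where $y$ is again an Euler characteristic. The last clause allows us to iterate, and Theorem~\ref{thm:IntroMain}(1) follows. For general $f$ we obtain a form of the Dold congruences: the traces of the iterates $f^{p^r}$ are the ghost components of a Witt vector over $\pi^{0,0}(B)$ (Theorem~\ref{thm:Witt}).

\begin{remark}
Several ingredients come from earlier work. The contractibility of the \'etale classifying space of $C_p$ is due to Morel and Voevodsky \cite[\S4.3]{MV}. The norm functors are those of Bachmann and Hoyois \cite{BHoy}, and $D$ is a motivic extended power in the sense of \cite{BEH}. Bachmann and Hopkins \cite{BHop} use the special behavior of norms at the characteristic to compute the Steenrod algebra. The idea of constraining categorical dimensions by means of symmetric powers and the trace of a cyclic permutation appears, for abelian tensor categories, in work of Etingof, Harman and Ostrik \cite{EHO}. Linear $C_p$-quotient singularities were studied motivically by Yasuda \cite{Yas}. Our compactification of the free locus in $X^p/C_p$ uses a weighted blow-up, a criterion of Kir\'aly and L\"utkebohmert \cite{KL}, and Bergh's destackification theorem \cite{Bergh}. For other treatments of the Gau{\ss}--Bonnet formula see \cite{DJK,BW}.

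Our methods give no information on the prime-to-$p$ part of $\chi(X/B)$. We also do not know whether our results extend to dualizable objects outside $\sP(B)$.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:Traces} fixes notation and identifies the nilpotent elements of $\pi^{0,0}(B)$. Section~\ref{sec:Cyclic} contains the geometry of cyclic powers. In \S\ref{sec:D} we construct $D$ and prove Theorem~\ref{thm:IntroD}, and in \S\ref{sec:Integrality} we deduce Theorem~\ref{thm:IntroMain}. The corollaries and an example are in \S\ref{sec:App}.

\section{Traces and ranks}\label{sec:Traces}

We collect here the formal properties of traces that will be needed.

\begin{notation}
The base $B$ is as in the introduction. We call a $B$-scheme \emph{projective} if it is proper and carries a relatively ample line bundle. For a smooth $B$-scheme $X$ we abbreviate $\Sigma^\infty_\T X_+$ to $X_+$, and we write $\Th(V)\in\SH(B)$ for the Thom spectrum of a vector bundle $V$ on $X$. Products of $B$-schemes are taken over $B$. We regard $\SH(B)$ as a presentable stable $\infty$-category. Its unit is compact, so its dualizable objects are compact.
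\end{notation}

\begin{definition}
Let $\sP(B)$ be the smallest full subcategory of $\SH(B)$ which is closed under shifts, cofibers and retracts and which contains $\Sigma^m_\T X_+$ for all $m\in\Z$ and all smooth projective $B$-schemes $X$.
\end{definition}

This subcategory contains $1_B$ and is closed under $\wedge$. Its objects are dualizable, by Atiyah duality \cite[Proposition 2.4.31]{CD}. An endomorphism $f$ of an object $E\in\sP(B)$ therefore has a trace $\Tr(f)\in\pi^{0,0}(B)$, and we put $\chi(E)=\Tr(\id_E)$. Thus $\chi(X/B)=\chi(X_+)$. We use the standard identities (see \cite{DP})
\[
\Tr(fg)=\Tr(gf),\qquad \Tr(f\oplus g)=\Tr(f)+\Tr(g),
\]
\[
\Tr(f\wedge g)=\Tr(f)\Tr(g),\qquad \Tr(f[1])=-\Tr(f),
\]
together with $\Tr(f^{\wedge p}\circ c)=\Tr(f^p)$, where $c$ is a $p$-cycle permuting the factors of $E^{\wedge p}$.

\begin{lemma}\label{lem:snc}
Let $Z$ be a smooth projective $B$-scheme, let $H=H_1+\dots+H_r$ be a relative simple normal crossings divisor on $Z$, and let $V$ be a vector bundle on $Z$. Then $\Th(V|_{Z\setminus H})\in\sP(B)$.
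\end{lemma}

\begin{proof}
If $r=0$, then $\Th(V)$ is the cofiber of $\P(V)_+\to\P(V\oplus\sO)_+$. If $r>0$, put $H'=H_1+\dots+H_{r-1}$ and let $L$ be the normal bundle of $H_r$. Homotopy purity \cite[\S3, Theorem 2.23]{MV} gives a cofiber sequence
\[
\Th(V|_{Z\setminus H})\to\Th(V|_{Z\setminus H'})\to\Th((V\oplus L)|_{H_r\setminus H'}),
\]
and the last two terms lie in $\sP(B)$ by induction on $r$.
\end{proof}

For a field $k$ of characteristic $p$ we have $\pi^{0,0}(k)=\GW(k)$. This follows from Morel's theorem \cite{Morel} over $\F_p$ by continuity, since $k$ is a filtered colimit of smooth $\F_p$-algebras. Let $I(k)\subset\GW(k)$ be the ideal of elements of rank zero. It is additively generated by the elements $\langle a\rangle-1$. As $-1$ is a sum of two squares in $k$, we have $4I(k)=0$. If $p=2$, the relation $\langle a\rangle+\langle-a\rangle=\langle1\rangle+\langle-1\rangle$ gives $2I(k)=0$.

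An element $x\in\pi^{0,0}(B)$ thus has a rank $\rk_s(x)\in\Z$ at each point $s\in B$.

\begin{lemma}\label{lem:Nil}
The function $s\mapsto\rk_s(x)$ is constant on connected components of $B$. It is zero if and only if $x$ is nilpotent. For $x=\chi(X/B)$, its value at $s$ is the $\ell$-adic Euler characteristic of the geometric fiber of $X$ at $s$.
\end{lemma}

\begin{proof}
The \'etale realization $\SH(B)\to D(B_{\text{\'et}},\Z/\ell^m)$ is symmetric monoidal and commutes with pullback \cite{CDet}. It sends $x$ to a locally constant function on $B$. Pulling back to an algebraically closed field, whose Grothendieck--Witt ring is $\Z$, we see that this function is $\rk_s(x)$ modulo $\ell^m$. Since $m$ is arbitrary, the first and third assertions follow.

A nilpotent element has rank zero. Conversely, suppose that $x$ has rank zero everywhere. The identities $(\langle a\rangle-1)^2=-2(\langle a\rangle-1)$ and $4I(k)=0$ show that $I(k)$ is a nil ideal. So the telescope $1_B[x^{-1}]$ pulls back to zero over every residue field of $B$. These pullbacks are jointly conservative \cite[Proposition B.3]{BHoy}, whence $1_B[x^{-1}]=0$. As $1_B$ is compact, $x$ is nilpotent.
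\end{proof}

\section{Cyclic powers}\label{sec:Cyclic}

In this section $X$ is a smooth projective $B$-scheme. Let a generator $\sigma$ of $C_p$ act on $Y:=X^p$ by cyclic permutation. The fixed subscheme is the diagonal $\Delta$, and the action on $Y\setminus\Delta$ is free. Put
\[
Q:=Y/C_p,\qquad U:=(Y\setminus\Delta)/C_p.
\]
Then $Q$ is projective over $B$, and $U$ is an open subscheme of $Q$ which is smooth over $B$. Our aim is the following.

\begin{proposition}\label{prop:Compactify}
The scheme $U$ is the complement of a relative simple normal crossings divisor in a smooth projective $B$-scheme. In particular $U_+\in\sP(B)$.
\end{proposition}

We first make a weighted blow-up of $Y$ along $\Delta$, with weights dictated by the action. This replaces the wild singularities of $Q$ by tame ones.

\begin{construction}\label{con:Rees}
Let $\sA$ be the direct image of $\sO_Y$ on $Q$. The operator $\delta:=\sigma-1$ on $\sA$ is $\sO_Q$-linear, satisfies $\delta^p=\sigma^p-1=0$, and obeys the rule
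\begin{equation}\label{eq:Leibniz}
\delta(gh)=\delta(g)h+g\delta(h)+\delta(g)\delta(h).
\end{equation}
For $m\ge1$, let $F^m\subset\sA$ be the ideal generated by the products
\[
\delta^{j_1}(g_1)\cdots\delta^{j_r}(g_r),\qquad j_1+\dots+j_r\ge m,
\]
where the $g_i$ are local sections of $\sA$. Put $F^m=\sA$ for $m\le0$. These are coherent ideals with $F^mF^{m'}\subset F^{m+m'}$, and \eqref{eq:Leibniz} gives $\delta(F^m)\subset F^{m+1}$. The ideal $F^1$ defines $\Delta$.

Form the graded algebra
\[
\sR:=\bigoplus_{m\in\Z}F^m\lambda^{-m}\subset\sA[\lambda^{\pm1}],\qquad\deg\lambda=-1.
\]
The group $C_p$ acts on $\sR$, fixing $\lambda$, and $\delta(\sR)\subset\lambda\sR$. Let $W\subset\Spec_Q\sR$ be the complement of the common zero locus of the homogeneous elements of positive degree. It carries commuting actions of $C_p$ and $\G_m$, and
\[
W\cap\{\lambda\ne0\}=(Y\setminus\Delta)\times\G_m.
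\]
\end{construction}

\begin{lemma}\label{lem:Rees}
The algebra $\sR$ is of finite type over $\sO_Q$, and $\lambda:W\to\A^1_B$ is smooth. The functions $\delta(g)/\lambda$, for $g$ a local section of $\sR$, generate the unit ideal on $W$.
\end{lemma}

\begin{proof}
Over $U$ we have $F^1=\sA$ and $\sR=\sA[\lambda^{\pm1}]$, and the assertions are clear.

Consider a point of $\Delta\simeq X$. We may assume that $B$ is affine. Choose an affine neighborhood $X_0\subset X$ of the point and an \'etale map $(x_1,\dots,x_d):X_0\to\A^d_B$. View $x_a$ as a function on $X_0^p$ through the first projection, and set
\[
v_{a,j}:=\delta^j(x_a),\qquad 1\le a\le d,\quad 0\le j\le p-1.
\]
These functions differ from the functions $\sigma^j(x_a)$ by a unitriangular linear substitution. They are therefore \'etale coordinates on $X_0^p$. The zero scheme of the $v_{a,j}$ with $j\ge1$ is the $p$-fold fiber product of $X_0$ over $\A^d_B$, in which the diagonal is open and closed. So our point has a $C_p$-stable affine neighborhood $\Spec A\subset X_0^p$ on which these functions generate the ideal of $\Delta$.

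Give $v_{a,j}$ the weight $j$, and let $G^m\subset A$ be the ideal generated by the monomials in the $v_{a,j}$ of weight at least $m$. We claim that $G^m=F^m$. The inclusion $G^m\subset F^m$ holds by definition. Since $\sigma$ is the identity on $\Delta$, we have $\delta(A)\subset G^1$. Moreover $\delta(v_{a,j})=v_{a,j+1}$, with $v_{a,p}=0$. By \eqref{eq:Leibniz} it follows that $\delta(G^m)\subset G^{m+1}$ for all $m$. Hence $\delta^j(A)\subset G^j$, and so $F^m\subset G^m$.

Let $P$ be the polynomial ring over $\sO_B$ in the $v_{a,j}$. The extended Rees algebra of its weight filtration is the polynomial ring $\sO_B[\lambda,w_{a,j}]$, where $w_{a,j}=\lambda^{-j}v_{a,j}$. As $A$ is flat over $P$, the claim shows that on our neighborhood
\[
\sR=A\otimes_P\sO_B[\lambda,w_{a,j}].
\]
This algebra is \'etale over $\sO_B[\lambda,w_{a,j}]$, which proves the first sentence of the lemma. The ideal generated by the elements of positive degree is generated by the $w_{a,j}$ with $j\ge1$. Since $w_{a,j}=\delta(w_{a,j-1})/\lambda$, the second sentence follows.
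\end{proof}

The next lemma is a version of the criterion of Kir\'aly and L\"utkebohmert \cite{KL}. We include a proof because our rings need not be normal.

\begin{lemma}\label{lem:KL}
Let $R$ be a local $\F_p$-algebra with an action of $C_p$, and let $\lambda$ be an invariant nonzerodivisor in its maximal ideal. Suppose that $\delta(R)\subset\lambda R$ and that $\delta(y)=\lambda u$ for some $y\in R$ and $u\in R^\times$. Then $1,y,\dots,y^{p-1}$ is a basis of $R$ over $R^{C_p}$.
\end{lemma}

\begin{proof}
Put $y_i=\sigma^i(y)$. For $0\le i<j\le p-1$ we have
\[
(y_j-y_i)/\lambda=\sigma^i(u)+\dots+\sigma^{j-1}(u)\equiv(j-i)u\pmod\lambda,
\]
so this element is a unit. Given $g\in R$, there is thus a unique polynomial $P_g(t)$ over $R[1/\lambda]$ of degree less than $p$ with $P_g(y_i)=\sigma^i(g)$ for all $i$. By uniqueness, its coefficients are invariant. Newton's interpolation formula reads
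\[
P_g(t)=\sum_{m=0}^{p-1}g_m\prod_{i<m}(t-y_i),\qquad g_0=g,\quad g_{m+1}=\frac{\delta(g_m)}{y_{m+1}-y_0}.
\]
Since $\delta(R)\subset\lambda R$, each $g_m$ lies in $R$. So $P_g$ has coefficients in $R^{C_p}$, and $g=P_g(y)$. Finally, a polynomial of degree less than $p$ with invariant coefficients that vanishes at $y$ vanishes at every $y_i$, and hence is zero.
\end{proof}

Let $W':=W/C_p$, an open subscheme of $\Spec_Q\sR^{C_p}$. It is of finite type over $B$.

\begin{lemma}\label{lem:Smooth}
The morphism $\lambda:W'\to\A^1_B$ is smooth.
\end{lemma}

\begin{proof}
The finite surjection $W\to W'$ is \'etale where $\lambda\ne0$, because the action is free there. A point of $W'$ with $\lambda=0$ has a single preimage, because $\sigma$ is the identity modulo $\lambda$. By Lemma~\ref{lem:Rees}, the local ring of $W$ at this preimage satisfies the hypotheses of Lemma~\ref{lem:KL}. Thus $W\to W'$ is faithfully flat. As $W$ is smooth over $\A^1_B$, so is $W'$ \cite[Tag 05B5]{Stacks}.
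\end{proof}

We will use the following case of Bergh's theorem \cite[Theorem 1.2]{Bergh}. Let $\sX$ be a smooth algebraic stack of finite presentation over $B$, with finite inertia and diagonalizable stabilizers, and let $\sH$ be a relative simple normal crossings divisor on $\sX$. Then there is a sequence $(\sX',\sH')\to(\sX,\sH)$ of blow-ups in smooth centers and root constructions such that the coarse space of $\sX'$ is smooth over $B$, and the coarse space of $\sH'$ is a relative simple normal crossings divisor on it. Here $\sH'$ consists of the transform of $\sH$ and the exceptional divisors. The sequence is functorial for smooth stabilizer-preserving morphisms. In particular, it is an isomorphism over $\sX\setminus\sH$ if the latter is a scheme.

\begin{proof}[Proof of Proposition~\ref{prop:Compactify}]
Put $\sX:=[W'/\G_m]$, and let $\sH\subset\sX$ be the zero locus of $\lambda$. By Lemma~\ref{lem:Smooth}, $\sX$ is smooth over $B$ and $\sH$ is a smooth relative divisor. Its complement is
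\[
[(U\times\G_m)/\G_m]=U.
\]

If $g\in\sR$ is homogeneous of positive degree, then so are the elementary symmetric functions of its conjugates. Hence $W'$ is the union of the loci where a homogeneous local section $h$ of $\sR^{C_p}$ of some degree $m>0$ is invertible. The quotient of such a locus by $\G_m$ is the quotient of the affine scheme $\{h=1\}$ by $\mu_m$. So $\sX$ has finite inertia and diagonalizable stabilizers, and its coarse space is
\[
\Proj_Q\bigoplus_{m\ge0}(F^m)^{C_p}.
\]
This scheme is projective over $Q$, and hence over $B$.

Now apply Bergh's theorem. A root construction leaves the coarse space unchanged. The blow-up of an ideal $\sI$ replaces the coarse space by $\Proj\bigoplus_m\kappa_*\sI^m$, where $\kappa$ is the coarse space map. The coarse space of $\sX'$ is therefore a smooth projective $B$-scheme, and it contains $U$ as the complement of a relative simple normal crossings divisor. The last assertion follows from Lemma~\ref{lem:snc}.
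\end{proof}

\section{The Artin--Schreier power}\label{sec:D}

We now pass from schemes to spectra and prove Theorem~\ref{thm:IntroD}.

\subsection{Dualizability}

\begin{construction}
Let $S$ and $S'$ be copies of $\A^1_B$, with coordinates $t$ and $y$ and structure maps $\pi$ and $\pi'$. Let
\[
q:S'\to S,\qquad t=y^p-y.
\]
This is a torsor under $C_p=\F_p$, with $\sigma(y)=y+1$. Let $q_\otimes:\SH(S')\to\SH(S)$ be the norm functor. For $E\in\SH(B)$, set
\[
N(E):=q_\otimes\pi'^*E\in\SH(S),\qquad D(E):=\pi_\sharp N(E)\in\SH(B).
\]
\end{construction}

We recall the properties of $q_\otimes$ established in \cite[\S\S3--5]{BHoy}. It is symmetric monoidal, preserves sifted colimits, and commutes with base change. For a split cover it is the smash product. It sends the suspension spectrum of a smooth quasi-projective scheme to that of its Weil restriction, and the Thom spectrum of a vector bundle $V$ on $S'$ to that of $q_*V$. Since $q_*\sO_{S'}$ is free on $1,y,\dots,y^{p-1}$, these properties give
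\[
D(\Sigma_\T^mE)\simeq\Sigma_\T^{pm}D(E),\qquad m\in\Z.
\]

\begin{lemma}\label{lem:Sum}
We have $D(0)=0$. The cofiber of the canonical map $D(E)\oplus D(E')\to D(E\oplus E')$ is a finite sum of objects $E^{\wedge i}\wedge E'^{\wedge(p-i)}$ with $0<i<p$.
\end{lemma}

\begin{proof}
The Weil restriction of the empty scheme is empty, so $D(0)=0$. Let $\gamma:C\to S$ be the finite \'etale scheme of nonempty proper subsets of the fibers of $q$. By the distributivity law \cite[Corollary 5.13]{BHoy},
\[
N(E\oplus E')\simeq N(E)\oplus N(E')\oplus\gamma_\sharp M,
\]
where $M$ is the smash product of the norm of $E$ along the universal subset and the norm of $E'$ along its complement. The group $C_p$ acts freely on the set of nonempty proper subsets of $\F_p$. So $C$ is a disjoint union of copies of $S'$. Over each copy the cover $q$ is split, and $M$ has the form $\pi'^*(E^{\wedge i}\wedge E'^{\wedge(p-i)})$. Apply $\pi_\sharp$ and use $\pi'_\sharp\pi'^*\simeq\id$.
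\end{proof}

\begin{lemma}\label{lem:DX}
If $X$ is a smooth projective $B$-scheme, then $D(X_+)\in\sP(B)$.
\end{lemma}

\begin{proof}
The Weil restriction of $X\times S'$ along $q$ is $Z:=(X^p\times S')/C_p$, so $D(X_+)=Z_+$. The diagonal gives a smooth closed subscheme $X\times S\subset Z$. Its normal bundle is the external tensor product of $T_{X/B}$ with $q_*\sO_{S'}/\sO_S$, and the latter is free of rank $p-1$. The open complement is $((X^p\setminus\Delta)\times S')/C_p$, a $\G_a$-torsor over the scheme $U$ of \S\ref{sec:Cyclic}. Purity and homotopy invariance yield a cofiber sequence
\[
U_+\to D(X_+)\to\Th\bigl(T_{X/B}^{\oplus(p-1)}\bigr).
\]
Its outer terms are in $\sP(B)$ by Proposition~\ref{prop:Compactify} and Lemma~\ref{lem:snc}.
\end{proof}

\begin{theorem}\label{thm:Dual}
The functor $D$ carries $\sP(B)$ into itself.
\end{theorem}

\begin{proof}
Let $\sL\subset\SH(B)$ be the localizing subcategory generated by $\sP(B)$. It is closed under $\wedge$. Consider the composite
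\[
\bar D:\sL\xrightarrow{D}\SH(B)\to\SH(B)/\sL.
\]
It preserves sifted colimits because $D$ does, and it preserves finite sums by Lemma~\ref{lem:Sum}. Hence it preserves all colimits, and its kernel is a localizing subcategory. By Lemma~\ref{lem:DX} and the formula for $D\circ\Sigma_\T^m$, this kernel contains $\Sigma_\T^mX_+$ for all $m$ and all smooth projective $X$. Thus $\bar D=0$, that is, $D(\sL)\subset\sL$.

Now let $E\in\sP(B)$. Since $N$ is symmetric monoidal, $N(E)$ is dualizable and hence compact. The right adjoint $\pi^*$ of $\pi_\sharp$ preserves colimits, so $D(E)$ is compact. The compact objects of $\sL$ are exactly the objects of $\sP(B)$.
\end{proof}

\subsection{The trace formula}

\begin{lemma}\label{lem:Transfer}
There are maps $a:E^{\wedge p}\to D(E)$ and $b:D(E)\to E^{\wedge p}$, natural in $E\in\SH(B)$, such that in the homotopy category
\[
a\circ b=p\cdot\id,\qquad b\circ a=1+c+\dots+c^{p-1},
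\]
where $c$ is a cyclic permutation of the factors.
\end{lemma}

\begin{proof}
Put $A:=q_\sharp1_{S'}\in\SH(S)$. As $q$ is finite \'etale, $A\simeq q_*1_{S'}$. So we have a counit $e:A\to1_S$ and a unit $\tau:1_S\to A$. They commute with base change, and for a split cover they are the sum map and the diagonal.

By homotopy invariance, restriction to $t=0$ is an isomorphism $\pi^{0,0}(S)\to\pi^{0,0}(B)$. The cover $q$ splits over $t=0$, and therefore $e\tau=p$. Next, by adjunction,
\[
\End(A)=\Hom(1_{S'},q^*A)=\pi^{0,0}(S')^{\oplus p},
\]
and both $\tau e$ and $\sum_i\sigma^i$ correspond to $(1,\dots,1)$. Therefore $\tau e=\sum_i\sigma^i$.

The $p$ sections $y\mapsto(y,y+i)$ split $S'\times_SS'$ over $S'$. They give a natural isomorphism $q^*N(E)\simeq\pi'^*E^{\wedge p}$, in which the $i$-th factor belongs to the point $y+i$ of the fiber. Hence
\[
\pi_\sharp(A\wedge N(E))\simeq\pi'_\sharp q^*N(E)\simeq\pi'_\sharp\pi'^*E^{\wedge p}\simeq E^{\wedge p}.
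\]
The deck transformation $y\mapsto y+1$ shifts the numbering of the factors by one, and it commutes with the projection $\pi'$. So under this isomorphism $\sigma$ acts as a cyclic permutation $c$. The maps $a:=\pi_\sharp(e\wedge\id)$ and $b:=\pi_\sharp(\tau\wedge\id)$ have the required properties.
\end{proof}

\begin{theorem}\label{thm:Trace}
For every endomorphism $f$ of an object $E\in\sP(B)$,
\[
p\cdot\Tr(Df)=\Tr(f)^p+(p-1)\Tr(f^p).
\]
\end{theorem}

\begin{proof}
The object $D(E)$ is dualizable by Theorem~\ref{thm:Dual}, so the left side is defined. By Lemma~\ref{lem:Transfer},
\begin{align*}
p\cdot\Tr(Df)&=\Tr(Df\circ a\circ b)=\Tr(a\circ f^{\wedge p}\circ b)\\
&=\Tr(f^{\wedge p}\circ b\circ a)=\sum_{i=0}^{p-1}\Tr(f^{\wedge p}\circ c^i).
\end{align*}
The term with $i=0$ is $\Tr(f)^p$. For $i\ne0$ the permutation $c^i$ is a $p$-cycle, and the term is $\Tr(f^p)$.
\end{proof}

\section{Integrality}\label{sec:Integrality}

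In this section we deduce Theorem~\ref{thm:IntroMain} from the trace formula. We assume that $B$ is connected, so that each $E\in\sP(B)$ has a rank $\rk(E):=\rk\chi(E)\in\Z$ by Lemma~\ref{lem:Nil}.

\begin{theorem}\label{thm:Main}
The elements $\chi(E)-\rk(E)$, for $E\in\sP(B)$, form a $p$-divisible subgroup $J(B)$ of $\pi^{0,0}(B)$. This subgroup maps to zero in $\Hom(1_B,(1_B)^\wedge_p)$.
\end{theorem}

\begin{proof}
Let $\Lambda\subset\pi^{0,0}(B)$ be the set of all $\chi(E)$ with $E\in\sP(B)$. It is a subring, because $\sP(B)$ contains $1_B$ and is closed under sums, shifts and smash products. The set $J(B)$ is the kernel of $\rk:\Lambda\to\Z$.

Let $z=\chi(E)$ be an element of $J(B)$. Theorem~\ref{thm:Trace} with $f=\id_E$ gives
\[
z-z^p=pw,\qquad w:=z-\chi(D(E)).
\]
By Theorem~\ref{thm:Dual} we have $w\in\Lambda$, and comparing ranks shows that $w\in J(B)$. The element $z$ is nilpotent by Lemma~\ref{lem:Nil}, so $1-z^{p-1}$ is a unit of $\Lambda$. Thus
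\[
z=p\cdot w(1-z^{p-1})^{-1}\in pJ(B).
\]

It follows that each element of $J(B)$ is in the image of a homomorphism $\Z[1/p]\to J(B)$. The group $\Hom(1_B,(1_B)^\wedge_p)$ is a homotopy group of a $p$-complete spectrum, so it receives no nonzero homomorphism from $\Z[1/p]$.
\end{proof}

For arbitrary endomorphisms the conclusion takes the following form.

\begin{theorem}\label{thm:Witt}
Let $f$ be an endomorphism of an object of $\sP(B)$. There are elements $y_0,y_1,\ldots\in\pi^{0,0}(B)$ such that for all $r\ge0$
\[
\Tr(f^{p^r})=\sum_{j=0}^rp^jy_j^{p^{r-j}}.
\]
\end{theorem}

\begin{proof}
For an endomorphism $g$ of an object of $\sP(B)$, let $[g]$ be the sequence $(\Tr(g^{p^m}))_{m\ge0}$. As before, these sequences form a ring $\Lambda'$ under termwise operations. The shift $\varphi([g])=[g^p]$ is a ring endomorphism of $\Lambda'$. Since $D(g^{p^m})=(Dg)^{p^m}$, Theorem~\ref{thm:Trace} gives
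\[
[g]^p-\varphi([g])=p\bigl([Dg]-[g^p]\bigr).
\]
So $\varphi(x)\equiv x^p$ modulo $p\Lambda'$, and hence $\varphi(x)^{p^m}\equiv x^{p^{m+1}}$ modulo $p^{m+1}\Lambda'$.

We conclude by Dwork's argument. Put $x_0=[f]$. Suppose that $x_0,\dots,x_{r-1}\in\Lambda'$ satisfy $\varphi^{r-1}([f])=\sum_{j<r}p^jx_j^{p^{r-1-j}}$. Applying $\varphi$ gives
\[
\varphi^r([f])=\sum_{j<r}p^jx_j^{p^{r-j}}+p^rx_r
\]
for some $x_r\in\Lambda'$. Take $y_j$ to be the initial term of the sequence $x_j$.
\end{proof}

To replace completion by localization in Theorem~\ref{thm:Main}, we need a bound on $p$-torsion. Its source is the theorem of Bachmann and Hopkins \cite{BHop} that, for every field $F$ of characteristic $p$,
\[
\pi_{*,*}(1_F)^\wedge_p\simeq\Ext^{*,*}\otimes_{\Z[\eta]}\K^{\mathrm{MW}}_*(F)^\wedge_p.
\]
Here $\Ext^{*,*}$ is the $E_2$-term of the classical Adams--Novikov spectral sequence at $p$. The group $\Ext^{s,2w}$ lies in bidegree $(2w-s,w)$, and $\K^{\mathrm{MW}}_m$ lies in bidegree $(-m,-m)$.

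\begin{lemma}\label{lem:Bounded}
Suppose that $B$ is smooth over a field, and let $I(B)\subset\pi^{0,0}(B)$ be the ideal of elements of rank zero. Then $I(B)_{(p)}$ is annihilated by a power of $p$.
\end{lemma}

\begin{proof}
Fix $i\ge1$ and a field $F$ of characteristic $p$. Only the groups $\Ext^{s,2w}$ with $w-s=i$ contribute to $\pi_{i,0}(1_F)^\wedge_p$. Each of them is a finite $p$-group. For $s$ large they vanish if $p$ is odd. If $p=2$, then for $s$ large they inject into their $\alpha_1$-localization \cite{AM}, and so are annihilated by $2$. Hence $\pi_{i,0}(1_F)^\wedge_p$ is annihilated by a power $p^{N_i}$ which does not depend on $F$.

Put $M_i:=\pi_{i,0}(1_F)_{(p)}$. This is a torsion group for $i\ge1$, because the rational sphere spectrum over $F$ represents rational motivic cohomology \cite[\S16.2]{CD}. There are exact sequences
\[
0\to\Ext^1_\Z(\Z/p^\infty,M_i)\to\pi_{i,0}(1_F)^\wedge_p\to\Hom(\Z/p^\infty,M_{i-1})\to0.
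\]
By the sequence for $i+1$, the torsion-free group $\Hom(\Z/p^\infty,M_i)$ is annihilated by $p^{N_{i+1}}$, so it is zero. Thus $M_i$ has no nonzero divisible subgroup. The kernel of $M_i\to\Ext^1_\Z(\Z/p^\infty,M_i)$ is the image of $\Hom(\Z[1/p],M_i)$, which is divisible. So this map is injective, and $p^{N_i}M_i=0$.

The scheme $B$ is essentially smooth over $\F_p$. The Nisnevich homotopy sheaves $\underline\pi_{i,0}$ of the sphere spectrum vanish for $i<0$, and their sections inject into their values at generic points \cite{MorelConn,Morel}. The descent spectral sequence therefore gives a finite filtration of $I(B)$. Its first quotient embeds in $I(F)$, for $F$ the function field of $B$, and this group is annihilated by $4$. The others are subquotients of $H^i_{\mathrm{Nis}}(B,\underline\pi_{i,0})$ for $1\le i\le\dim B$, which $p$-locally are annihilated by $p^{N_i}$.
\end{proof}

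\begin{theorem}\label{thm:Local}
Suppose that $B$ is smooth over a field. For every $E\in\sP(B)$, the element $\chi(E)-\rk(E)$ is annihilated by an integer prime to $p$.
\end{theorem}

\begin{proof}
The group $J(B)_{(p)}$ is $p$-divisible by Theorem~\ref{thm:Main} and is annihilated by a power of $p$ by Lemma~\ref{lem:Bounded}. Hence it is zero.
\end{proof}

Taking $E=X_+$ in Theorems~\ref{thm:Main} and~\ref{thm:Local}, and using Lemma~\ref{lem:Nil} to identify the rank, we obtain Theorem~\ref{thm:IntroMain}.

\section{Applications}\label{sec:App}

We finish by proving the two corollaries from the introduction, evaluating the Gau{\ss}--Bonnet integral at $p$, and showing that nothing similar holds at other primes.

\subsection{Fields of characteristic two}

\begin{proof}[Proof of Corollary~\ref{cor:IntroTwo}]
The group $J(\Spec k)$ is $2$-divisible by Theorem~\ref{thm:Main}. It is contained in $I(k)$, which is annihilated by $2$, so it is zero. Thus $\chi(E)=\rk(E)$ for every $E\in\sP(\Spec k)$, and in particular for $E=X_+$. The required homomorphism is the compactly supported $\ell$-adic Euler characteristic $\K_0(\mathrm{Var}_k)\to\Z$, followed by $\Z\to\GW(k)$.
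\end{proof}

Such a homomorphism was known in characteristic zero \cite{Ron}. In odd characteristic $p$ it can be obtained by inverting $p$, which makes every variety dualizable \cite{EK} and does not change $I(k)$. For $p=2$ that procedure annihilates $I(k)$, so it gives no information about $\chi(X/k)$ beyond its rank.

\subsection{Frobenius invariance}

\begin{proof}[Proof of Corollary~\ref{cor:IntroFrob}]
We may assume that $B$ is connected. It suffices to prove the equality in $\pi^{0,0}(B)[1/p]$ and in $\pi^{0,0}(B)_{(p)}$.

By Elmanto and Khan \cite{EK}, pullback along a universal homeomorphism is an equivalence $\SH(X')[1/p]\to\SH(X)[1/p]$. Hence the direct images of $1_X$ and $1_{X'}$ become isomorphic in $\SH(B)[1/p]$. These are the duals of $X_+$ and $X'_+$, so $\chi(X/B)=\chi(X'/B)$ after inverting $p$. In particular the two classes have the same rank. By Theorem~\ref{thm:Local}, they are both equal to this rank in $\pi^{0,0}(B)_{(p)}$.

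For the last assertion, apply this to the relative Frobenius $X\to X^{(p)}$.
\end{proof}

\subsection{The Gau{\ss}--Bonnet integral}

\begin{corollary}\label{cor:GB}
Let $B$ be connected, let $\pi_X:X\to B$ be a smooth closed subscheme of a projective space over $B$, and let $n$ be the $\ell$-adic Euler characteristic of a geometric fiber. Let $\sE\in\SH(B)$ be an $\mathrm{SL}$-oriented ring spectrum. Suppose either that $\sE$ is $p$-complete, or that $\sE$ is $p$-local and $B$ is smooth over a field. Then
\[
\pi_{X*}\bigl(e^\sE(T_{X/B})\bigr)=n\quad\text{in }\sE^{0,0}(B).
\]
\end{corollary}

\begin{proof}
By \cite[Theorem 5.3]{LR}, the left side is the image of $\chi(X/B)$ under the unit map $1_B\to\sE$. This map factors through $(1_B)^\wedge_p$ in the first case and through $(1_B)_{(p)}$ in the second. Apply Theorem~\ref{thm:IntroMain}.
\end{proof}

For instance, if $B$ is smooth over a field and $X$ has relative dimension $d$, then the algebraic cobordism class $\pi_{X*}c_d(T_{X/B})-n\in\mathrm{MGL}^{0,0}(B)$ has finite order prime to $p$.

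\begin{example}\label{ex:Sharp}
Let $k$ be any field, let $\ell$ be any prime, and let $m\ge\ell-1$. Put $X=\A^{m+1}_k\setminus\{0\}$ and $B=X/\mu_\ell$. Then $B$ is the complement of the zero section in $\sO(-\ell)$ over $\P^m_k$, so
\[
\K_0(B)=\Z[L]/\bigl((L-1)^{m+1},\,L^\ell-1\bigr).
\]
The elements of rank zero form a finite $\ell$-group. Among them is
\[
[\sO_X]-\ell=1+L+\dots+L^{\ell-1}-\ell.
\]
This element is nonzero, since it maps to $-\ell\ne0$ in $\Z[\zeta_\ell]/(\zeta_\ell-1)^{m+1}$.

If $\ell$ is invertible in $k$, then $X\to B$ is finite \'etale, and this element is the image of $\chi(X/B)-\ell$ by \cite[Theorem 8.3]{LR}. So $\chi(X/B)$ is not $\ell$-adically an integer, and Theorem~\ref{thm:IntroMain} fails at every prime other than the characteristic.

If $\ell=p$ is the characteristic of $k$, then $X\to B$ is finite syntomic with trivial virtual tangent bundle, but it is not smooth. Its fundamental class \cite{DJK} is an element of $\pi^{0,0}(B)$ with image $[\sO_X]$ in $\K_0(B)$. This element is not $p$-adically an integer. By Theorem~\ref{thm:Main}, it is not the Euler characteristic of any object of $\sP(B)$.
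\end{example}

\end{document}
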